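\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\subparagraph{\textmd{\textsl{#1}}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Global existence and scattering for Kirchhoff equations outside an arbitrary obstacle}
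\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kirchhoff equations without dissipation, with model
$$u_{tt}-\Big(1+\int_\Omega|\nabla u|^2dx\Big)\Delta u=0,$$
in an exterior domain $\Omega\subset\R^n$, $n\ge2$, with Dirichlet conditions. If $\Omega$ is smooth and connected, we prove that all data supported in a given ball and small in a fixed Sobolev norm give rise to global solutions. These solutions stay bounded in the same norm and scatter to free waves. The obstacle may trap rays in any way, so that the local energy of linear waves may decay only logarithmically. Small multiples of a given datum yield global solutions also when the boundary has no regularity. The proof replaces the classical $L^1$ estimate on the derivative of the propagation speed by an $L^2$ estimate, which comes from a trace formula.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L72, 35L90, 35B40, 35P25.
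\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a real Hilbert space, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is a nonnegative injective self-adjoint operator on $H$. We set $B:=A^{1/2}$ and we study the problem
\begin{equation}\label{pbm}
u''(t)+m(|Bu(t)|^2)Au(t)=0,\qquad u(0)=u_0,\quad u'(0)=u_1.
\end{equation}
We write $\sigma(t):=|Bu(t)|^2$. We always assume that
\begin{equation}\label{hp:m}
m:[0,+\infty)\to(0,+\infty)\ \mbox{ is of class $C^2$},\qquad m'(0)\neq0,
\end{equation}
which includes Kirchhoff's law $m(\sigma)=1+\sigma$.

We need some terminology. An \emph{obstacle} is a compact subset of $\R^n$, $n\geq2$, with nonempty interior, and an \emph{exterior domain} $\Omega$ is the complement of an obstacle. In this concrete setting $H=L^2(\Omega)$ and $A=-\Delta$, with $D(B)=H^1_0(\Omega)$. A smooth obstacle is \emph{nontrapping} if all reflected rays leave any given ball within a bounded time. A global solution \emph{scatters} if $\sigma(t)$ has a limit $\sigma_*$ as $t\to+\infty$, and there is a solution of $v''+m(\sigma_*)Av=0$ such that
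$$|B(u(t)-v(t))|+|u'(t)-v'(t)|\to0\quad\mbox{as }t\to+\infty.$$

The central question about (\ref{pbm}) is global existence for data of finite regularity (see the survey \cite{MR}). Global solutions are known for analytic and quasi-analytic data \cite{Bern,Nish}, for data with large spectral gaps \cite{Man}, and for Pohozaev's special nonlinearity $m(\sigma)=(a+b\sigma)^{-2}$ \cite{Poh}. On tori there are lower bounds for the life span of small solutions \cite{BH}. In the opposite direction, M.~Ghisi and M.~Gobbino \cite{GG-blow} recently presented a blow-up example with an external force. For ordinary smooth data, two mechanisms are known to produce global solutions.

The first is dissipation. For instance M.~Ghisi \cite{Ghisi} proved global existence for
$$\ep u''+(1+t)^{-p}u'+|Bu|^{2\gamma}Au=0$$
when $0\le p\le1$, $\gamma\ge1$, $Bu_0\ne0$ and $\ep$ is small. Here the damping dominates the logarithmic derivative of the propagation speed. This is no longer possible for $p>1$, where energy does not decay to zero (see \cite[Section~4]{GG-survey}), and of course it is not possible for (\ref{pbm}).

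The second is dispersion. It was exploited by J.~M.~Greenberg and S.~C.~Hu \cite{GH} on the line and by P.~D'Ancona and S.~Spagnolo \cite{DS} in $\R^n$. One proves that $\sigma'\in L^1(0,+\infty)$ starting from the smallness of quantities like
\begin{equation}\label{L1}
\int_{\R}|\langle e^{i\tau B}Bf,g\rangle|\,d\tau,\qquad f,g\in\{Bu_0,u_1\}.
\end{equation}
The method was carried over to exterior domains by R.~Racke \cite{Racke}, T.~Yamazaki \cite{Y1,Y2} and T.~Matsuyama \cite{Mats}, who also studied scattering. For compactly supported data it gives the following.

\begin{thmbibl}[see \cite{Y1,Y2,Mats}]\label{A}
Let $n\ge3$ and let the obstacle be smooth and nontrapping. Then regular data which are supported in a fixed ball, and are small in a suitable Sobolev norm, give rise to global solutions.
\end{thmbibl}

Some geometric assumption is unavoidable in this approach. Suitable stable periodic rays carry functions $f_l$, supported in a fixed ball, with $|f_l|=1$ and $|(A-\lambda_l^2)f_l|=O(\lambda_l^{-\infty})$ (see \cite{CP}). For $f=g=f_l$ the integral (\ref{L1}) grows faster than every power of $\lambda_l$, so no Sobolev norm controls it. For a general smooth obstacle one only has the logarithmic decay of local energy proved by N.~Burq \cite{Burq}. Trapped waves may then behave as in a bounded domain for exponentially long times.

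In this paper we remove the nontrapping assumption from Theorem~\ref{A}. We include the case $n=2$, and we prove that solutions scatter.

The idea is the following. Every frequency $\lambda$ is an oscillator which is parametrically excited by $\sigma(t)$. By a trace formula, $\int|\sigma'|^2dt$ is comparable to the integral over $\lambda$ of the \emph{logarithm} of the amplification of these oscillators. An almost conserved matrix shows that large amplification occurs only on a small set of frequencies. On that set amplification is limited by energy conservation, because compactly supported data put some energy at almost every frequency. It follows that $\sigma-\sigma_*\in H^1(0,+\infty)$. Thanks to suitable modified energies, this is enough to bound higher order norms.

Several ingredients come from elsewhere. The modified energies are modeled on the conservation laws of Pohozaev's equation \cite{Poh,BM,CKV}. The almost conserved matrix is a Lax matrix of the kind known for the Neumann system \cite{Moser}. For Pohozaev's equation its determinant is essentially the generating function of L.~Campos, R.~Killip and M.~Vi\c{s}an \cite{CKV}. The trace formulae are classical (see \cite{Den,EK}), and their use for square integrable potentials goes back to P.~Deift and R.~Killip \cite{DK}. The determinant estimates of Section~\ref{sec:density} follow the theory of resonances \cite{SZ,Vodev,DZ}.

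The results are stated in Section~\ref{sec:stat} and proved in Section~\ref{sec:proofs}.

\section{Statements}\label{sec:stat}

By a solution we mean a function of class $C^2$ with values in $H$, $C^1$ with values in $D(B)$, and $C^0$ with values in $D(A)$. For $r\geq0$ we set
$$E_r(t):=|(I+A)^{r/2}Bu(t)|^2+|(I+A)^{r/2}u'(t)|^2,\qquad E_r:=E_r(0).$$
Our main result is the following.

\begin{thm}[Smooth obstacles]\label{thm:main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a connected exterior domain with $C^\infty$ boundary, let $m$ satisfy (\ref{hp:m}), and let $\rho>0$. Then there exist $\ep_0>0$ and $C$ with the following property.

If $(u_0,u_1)\in D(B^{4n+6})\times D(B^{4n+5})$ vanish for $|x|>\rho$, and $E_{4n+5}\le\ep_0$, then (\ref{pbm}) has a unique global solution. This solution scatters, $\sigma-\sigma_*\in H^1(0,+\infty)$, and
\begin{equation}\label{th:bound}
E_{4n+5}(t)\le CE_{4n+5}\qquad\forall t\ge0.
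\end{equation}
\end{thm}

If the smallness threshold is allowed to depend on the profile of the data, nothing at all is needed on the obstacle.

\begin{thm}[Arbitrary obstacles]\label{thm:rough}
Let $\Omega$ be any exterior domain, and let $m$ satisfy (\ref{hp:m}). Let $(u_0,u_1)\in D(B^{2n+4})\times D(B^{2n+3})$ have bounded support, and assume that they are not both zero in the unbounded component of $\Omega$.

Then for every small enough $\ep>0$ the solution with data $(\ep u_0,\ep u_1)$ is global, and $E_{2n+3}(t)$ is bounded. If $\Omega$ is connected, this solution scatters.
\end{thm}

\begin{rmk}\em
For rough obstacles the cut-off resolvent can grow arbitrarily fast \cite{CS}. Moreover Theorem~\ref{thm:rough} allows closed cavities, from which linear waves never escape. It is enough that some part of the data, however small, lies outside.
\end{rmk}

Both results follow from an abstract criterion. Let $\Pi$ be the spectral measure of $B$. For every Borel set $S\subseteq(0,+\infty)$, let $\mu(S)$ be the $2\times2$ Gram matrix of the vectors $\Pi(S)Bu_0$ and $\Pi(S)u_1$. We set $I_j:=[2^j,2^{j+1}]$ and $\mathbb D:=\{z\in\C:|z-3/2|<1\}$. Matrices are measured in the Hilbert--Schmidt norm.

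\begin{defn}\label{defn}\em
Let $L\ge1$, let $k\ge2$ be an integer, and let
$$L_j:=L(2^{-j/2}+2^{kj}).$$
Nonzero data are \emph{of type $(L,k)$} if for every $j\in\mathbb Z$ there is an analytic $2\times2$ matrix function $w_j$ on $\mathbb D$, real symmetric and nonnegative on $\mathbb D\cap\R$, such that
$$\sup_{\mathbb D}|w_j|\le1,\qquad\max_{[1,2]}\tr w_j\ge e^{-L_j},\qquad d\mu(\lambda)\ge E_0\,w_j(2^{-j}\lambda)\,2^{-j}d\lambda\ \mbox{ on }I_j.$$
\end{defn}

\begin{thm}[Abstract criterion]\label{thm:abs}
Let $m$ satisfy (\ref{hp:m}), and let $k\ge2$ be an integer. Then there exist $\ep_1>0$ and $C$, depending only on $m$ and $k$, with the following property. Let $(u_0,u_1)$ be of type $(L,k)$, and let
\begin{equation}\label{hp:small}
\E:=E_k+|u_0|^2+|B^{-1}u_1|^2\quad\mbox{satisfy}\quad L\,\E^{7/8}\le\ep_1.
\end{equation}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
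\item Problem (\ref{pbm}) has a unique global solution, and for some $\sigma_*>0$
$$\sup_{t\ge0}E_k(t)\le C\E,\qquad\int_0^{+\infty}\big(|\sigma-\sigma_*|^2+|\sigma'|^2\big)\,dt\le CL\,\E^{7/8}.$$
\item If in addition $\mu$ is absolutely continuous, with a density of class $C^1$ on $(0,+\infty)$, then the solution scatters.
\end{enumerate}
\end{thm}

\begin{rmk}\em
Smallness of (\ref{L1}) forces an \emph{upper} bound on the spectral density of the data. Definition~\ref{defn} is a \emph{lower} bound, and it allows arbitrarily sharp peaks.
\end{rmk}

\begin{rmk}\em
We did not try to optimize the number of derivatives. The assumption $m'(0)\ne0$ is used in an essential way. Our results say nothing about large data or bounded domains.
\end{rmk}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:lemmata} contains some lemmata of complex analysis, and Section~\ref{sec:linear} deals with a single frequency. We prove Theorem~\ref{thm:abs} in Section~\ref{sec:abs}, and Theorems~\ref{thm:main} and~\ref{thm:rough} in Section~\ref{sec:ext}.

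We denote by $\C_+$ the open upper half-plane and by $\Sigma$ the slit plane $\C\setminus(-\infty,0]$. We write $|S|$ for Lebesgue measure, and $F^*(z):=\overline{F(\bar z)}$. Values on $\R$ of functions defined in $\C_+$ are vertical limits.

\subsection{Basic lemmata}\label{sec:lemmata}

Let $F(z)=\int(\lambda-z)^{-1}d\nu(\lambda)$ be the Cauchy transform of a finite real measure on $\R$. It is classical (see \cite{Gar}) that $F(\lambda)$ exists almost everywhere, that $\pi^{-1}\im F(\lambda)$ is the density of the absolutely continuous part of $\nu$, and that for all $t>0$
\begin{equation}\label{weak}
\Big|\Big\{\lambda:\sup_{y>0}|F(\lambda+iy)|>t\Big\}\Big|\le\frac{C\|\nu\|}{t},\qquad\mbox{hence}\qquad\int_\R\min\{|F|,t\}^2d\lambda\le Ct\|\nu\|.
\end{equation}
The first lemma is also classical. It is Cartan's estimate \cite[Lecture~11]{Levin}, applied along a chain of discs.

\begin{lemma}\label{cartan}
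Let $U\supset[1,2]$ be a connected open subset of $\C$, and let $K\subset U$ be compact. Let $L\geq1$, and let $F$ be analytic in $U$ with $\sup_U|F|\le e^L$ and $\max_K|F|\ge e^{-L}$. Then, with $C=C(U,K)$,
$$\big|\{\lambda\in[1,2]:|F(\lambda)|<e^{-tL}\}\big|\le Ce^{-t/C}\qquad\forall t>0.$$
In particular $\|\log|F|\|_{L^8(1,2)}\le CL$.
\end{lemma}

A sign condition on the boundary gives the same conclusion in a half-disc. This is a local relative of the factorization in \cite{DLLS}.

\begin{lemma}\label{half}
Let $G$ be analytic near $\{z\in\mathbb D:\im z\ge0\}$, with $|G|\le C_0$ on this set and $\re G\ge0$ on $\mathbb D\cap\R$. Let $L\ge1$, and assume that $|G|\ge e^{-L}$ on a subset of $[1,2]$ of measure at least $1/2$. Then $\|\log|G|\|_{L^8(1,2)}\le CL$, with $C=C(C_0)$.
\end{lemma}

\prf For $\delta\in(0,1)$ let $\theta:=\arg(G+\delta)$ on $\mathbb D\cap\R$, so that $\theta$ is smooth and $|\theta|<\pi/2$. Let $\varphi$ be the Cauchy transform of $\pi^{-1}\theta\,d\lambda$. It is continuous from $\C_+$ up to $\mathbb D\cap\R$, where $\im\varphi=\theta$. By the theorem of M.~Riesz, $\|\varphi(\cdot+iy)\|_{L^8(\R)}\le C$ for all $y\ge0$.

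The function $F:=(G+\delta)e^{-\varphi}$ is real on $\mathbb D\cap\R$, so it extends to $\mathbb D$ by reflection. In the upper half-disc $\log|F|\le C+|\varphi|$. Hence the sub-mean value inequality gives $\log|F|\le C$ for $|z-3/2|<3/4$. On the real axis $|G+\delta|\ge|G|$, so Chebyshev's inequality for $\varphi$ gives a point of $[1,2]$ where $|F|\ge e^{-L-C}$. By Lemma~\ref{cartan}, $\log|F|$ is bounded by $CL$ in $L^8(1,2)$, and then so is $\log|G+\delta|$. We let $\delta\to0$ and use Fatou's lemma. \qed

The third lemma propagates a lower bound from one point to all scales.

\begin{lemma}\label{slit}
Let $F$ be analytic in $\Sigma$, with
\begin{equation}\label{growth}
\log|F(z)|\le C_0\big(|z|^{2n+2}+|z|^{-1/4}\big).
\end{equation}
Let $\Lambda,\ell\ge1$, and assume that $|F(\lambda_0)|\ge e^{-\ell}$ for some $\lambda_0\in[\Lambda^{-1},\Lambda]$. Set $\ell_j:=\Lambda^{1/2}(\ell+\Lambda^{2n+2})(2^{-j/2}+2^{(2n+3)j})$. Then, with $C=C(C_0,n)$,
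$$\big|\{\lambda\in I_j:|F(\lambda)|<e^{-t\ell_j}\}\big|\le C2^je^{-t/C}\qquad\forall t>0,\ \forall j\in\mathbb Z.$$
\end{lemma}

\prf Let $\varrho:=8\max\{\Lambda,2^j\}$, $\xi_0:=\lambda_0^{1/2}$ and $\xi_1:=2^{j/2}$. In the half-disc $\{\re\xi>0,\ |\xi|^2<\varrho\}$ the function
$$\psi(\xi):=\log|F(\xi^2)|-2C_0\re\xi^{-1/2}-C_0\varrho^{2n+2}$$
is subharmonic and nonpositive. The Green function with pole $\xi_1$ is
$$G(\xi)=\log\Big|\frac{\xi+\xi_1}{\xi-\xi_1}\Big|-\log\Big|\frac{\varrho+\xi_1\xi}{\varrho-\xi_1\xi}\Big|.$$
Let $K:=\{|\xi-\xi_1|\le\xi_1/2\}$ and $\theta:=\min\{\xi_0/\xi_1,\xi_1/\xi_0\}$. Then $G\le\log5$ on $\partial K$. Since $\xi_0\xi_1/\varrho\le\theta/8$, we also have $G(\xi_0)\ge\theta\ge(\Lambda2^{|j|})^{-1/2}$. By the maximum principle $\psi\le(\max_K\psi)\,G/\log5$ outside $K$. Whether or not $\xi_0\in K$, we get
$$\max_K\psi\ge\theta^{-1}\psi(\xi_0)\log5\ge-C\ell_j.$$
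Since $\log|F(\xi^2)|\geq\psi(\xi)$, we can apply Lemma~\ref{cartan} to $F(2^jz)$ in the set $\{z\in\Sigma:1/8<|z|<4\}$. \qed

The last lemma is a positivity property of Lax matrices.

\begin{lemma}\label{positive}
Let $\nu$ be a measure on $\R$ with values in real symmetric nonnegative $2\times2$ matrices. Let $\kappa\in\R$ satisfy $2|\kappa|\tr\nu(\R)<1$, and let
$$Q(z):=I+2\kappa\int_\R\frac{\lambda\,d\nu(\lambda)}{\lambda-z},\qquad z\in\C_+.$$
Then $\det Q\ne0$ in $\C_+$. If $\sqrt{\det Q}$ is the branch which tends to $1$ at $i\infty$, the two functions $g_l:=Q_{ll}/(2\sqrt{\det Q})$ have positive real part.
\end{lemma}

\prf For fixed $z$, the points $\lambda/(\lambda-z)$ lie on a circle through $0$ and $1$. Any average of them lies in the corresponding closed disc, which meets $\R$ exactly in $[0,1]$. It follows that $e^TQ(z)e\ne0$ for all unit vectors $e\in\R^2$.

Thus the polynomial $Q_{11}t^2+2Q_{12}t+Q_{22}$ always has degree two and no real root. Since $Q\to I$ at $i\infty$, it always has one root $t_+\in\C_+$ and one root $t_-\in-\C_+$. Therefore $\sqrt{\det Q}=Q_{11}(t_+-t_-)/(2i)\ne0$, and
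$$g_1=\frac{i}{t_+-t_-},\qquad g_2=\frac{i}{1/t_--1/t_+}.$$
Both denominators belong to $\C_+$. \qed

\subsection{The linear problem}\label{sec:linear}

We use the matrices
$$J_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J_2:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
For $G\in SL_2(\R)$ we have $|G^{-1}|=|G|$, and we set $S(G):=\log\big((|G|^2+2)/4\big)$. If $e^r$ is the largest singular value of $G$, then $S(G)=2\log\cosh r$. Since $r$ is subadditive and $r^{-2}\log\cosh r$ is decreasing,
\begin{equation}\label{S}
S(G)\le r^2\le|GG^T-I|^2,\qquad S(G_1G_2G_3)\le9\big(S(G_1)+S(G_2)+S(G_3)\big).
\end{equation}

Let $h\in C^2([0,T])$ be real and let $q:=\dot h$, where dots denote derivatives in $\tau\in[0,T]$. For $z\in\C$ we define $\Phi(z,\tau)$ by
$$\dot\Phi=M\Phi,\qquad M:=zJ_2+qJ_3,\qquad\Phi(z,0)=I.$$
The matrix $\Psi(z,\tau):=e^{-h(\tau)J_3}\Phi(z,\tau)e^{h(0)J_3}$ then solves
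$$\dot\Psi=\widetilde M\Psi,\qquad\widetilde M:=z\begin{pmatrix}0&e^{-2h}\\-e^{2h}&0\end{pmatrix}.$$
If $(x,y)^T$ solves the first system, then $\zeta_\pm:=x\pm iy$ satisfy $\dot\zeta_\pm=\mp iz\zeta_\pm+q\zeta_\mp$. Hence there are functions $a(z,\tau)$ and $b(z,\tau)$, entire in $z$, such that
$$\zeta_+(\tau)=a\zeta_+(0)+b\zeta_-(0),\qquad\zeta_-(\tau)=b^*\zeta_+(0)+a^*\zeta_-(0).$$
For real $\lambda$ we have $|a|^2-|b|^2=1$, $S(\Phi)=\log|a|^2$, and $\Phi(-\lambda,\tau)=J_3\Phi(\lambda,\tau)J_3$.

The following facts are known (see \cite{Den,EK}). We include the short proofs.

\begin{prop}[Trace formulae]\label{trace}
For $\im z\ge0$ we have $|b|<|a|$ and $|b^*|<|a|$. Moreover, if $\alpha(z):=e^{izT}a(z,T)$, then
\begin{equation}\label{tr1}
\int_0^{+\infty}S(\Phi(\lambda,T))\,d\lambda=\frac\pi2\int_0^Tq^2d\tau,\qquad\int_\R\Big|1-\frac1{\alpha}\Big|^2d\lambda\le\pi\int_0^Tq^2d\tau,
\end{equation}
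\begin{equation}\label{tr2}
2\pi\int_0^Th^2d\tau\le\int_0^{+\infty}S(\Psi(\lambda,T))\,\frac{d\lambda}{\lambda^2}.
\end{equation}
If in addition $|q|\le1$, then
\begin{equation}\label{tr3}
\int_\R\frac{|a(\lambda,\tau)|^2}{|a(\lambda,T)|^2}\,\frac{d\lambda}{1+\lambda^2}\le3\pi\qquad\forall\tau\in[0,T].
\end{equation}
\end{prop}

\prf The derivative of $|\zeta_+|^2-|\zeta_-|^2$ is $2\im z\,(|\zeta_+|^2+|\zeta_-|^2)\ge0$. The initial values $(1,0)$ give $|b^*|<|a|$, and the initial values $(b,-a)$ give $|b|<|a|$.

\step{Proof of (\ref{tr1})} The function $\beta(\tau):=e^{iz\tau}a(z,\tau)$ satisfies
$$\dot\beta(\tau)=q(\tau)\int_0^\tau e^{2iz(\tau-s)}q(s)\beta(s)\,ds,\qquad\beta(0)=1.$$
Thus $\beta$ and $\dot\beta$ are bounded for $\im z\ge0$, and an integration by parts gives $\alpha(z)=1+O(1/|z|)$. The same equation shows that $y(\alpha(iy)-1)\to\frac12\int_0^Tq^2$ as $y\to+\infty$.

Since $\alpha$ has no zeros in $\overline{\C_+}$ and $|\alpha|\ge1$ on $\R$, the functions $\log|\alpha|$ and $1-\re(1/\alpha)$ are bounded, harmonic and nonnegative. We write their Poisson formulae at $iy$, multiply by $\pi y$ and let $y\to+\infty$. Both have integral $\frac\pi2\int_0^Tq^2$ over $\R$. Finally $|1-1/\alpha|^2\le2(1-\re(1/\alpha))$.

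\step{Proof of (\ref{tr2})} For the second system the equations are
$$\dot\zeta_\pm=\mp iz(\zeta_\pm\cosh2h+\zeta_\mp\sinh2h),$$
and $|\zeta_+|^2-|\zeta_-|^2$ is again nondecreasing when $\im z\geq0$. Let $\tilde a(z)$ be the analogue of $a(z,T)$. Then $\log|\tilde a|$ is harmonic in $\C_+$, continuous up to $\R$, and $0\le\log|\tilde a|\le T\im z+O(1)$. By the Herglotz representation
$$\log|\tilde a(iy)|\le Ty+\frac y\pi\int_\R\frac{\log|\tilde a(\lambda)|}{\lambda^2}\,d\lambda.$$
On the other hand $\tilde a(iy)=1+y\int_0^T\cosh2h\,d\tau+O(y^2)$. We divide by $y$, let $y\to0$, and use $\cosh2h-1\ge2h^2$.

\step{Proof of (\ref{tr3})} Let $\hat a,\hat b$ be the coefficients of the interval $[\tau,T]$, and let $a,b$ be those of $[0,\tau]$. Then
\begin{equation}\label{compose}
a(z,T)=\hat aa+\hat bb^*,\qquad b(z,T)=\hat ab+\hat ba^*.
\end{equation}
Let $r:=b^*/a$ and $f:=r\hat b/\hat a$. On the real axis
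$$\frac{|a|^2}{|a(\lambda,T)|^2}=\frac{1-|\hat b/\hat a|^2}{|1+f|^2}\le\re\frac{1-f}{1+f}.$$
At $z=i$ the function $r$ is real, $r(0)=0$ and $\dot r=-2r+q(1-r^2)$. Hence $|f(i)|\le1/2$, and (\ref{tr3}) follows from the Herglotz representation at $i$. \qed

\subsection{Proof of Theorem \ref{thm:abs}}\label{sec:abs}

We start from the standard local theory.

\begin{thmbibl}[Local solutions, see \cite{AP}]\label{B}
For $(u_0,u_1)\in D(A)\times D(B)$ problem (\ref{pbm}) has a unique maximal solution. Either it is global, or $|Au(t)|+|Bu'(t)|$ is unbounded.
\end{thmbibl}

Until the end of Section~\ref{sec:global}, constants depend only on $m$ and $k$. By (\ref{hp:small}) we may assume that $\E$ is as small as we wish with respect to all of them.

\subsubsection{Basic energy estimates}

Let $\mathcal M(\sigma):=\int_0^\sigma m(s)\,ds$. The Hamiltonian $\mathcal H:=|u'|^2+\mathcal M(\sigma)$ is constant, so that $E_0(t)\le CE_0$. We set
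$$c:=m(\sigma)^{1/2},\qquad\tau:=\int_0^tc\,ds,\qquad x:=c^{1/2}Bu,\qquad y:=c^{-1/2}u'.$$
The times $t$ and $\tau$ are comparable, and the equation becomes
$$\dot x=qx+By,\qquad\dot y=-Bx-qy,\qquad q:=\dot c/(2c).$$
In other words $(x,y)^T(\tau)=\Phi(B,\tau)(x,y)^T(0)$. In particular, for $-2\le j\le2k$ the quantities
$$N_j:=|B^{j/2}x|^2+|B^{j/2}y|^2,\quad R_j:=|B^{j/2}x|^2-|B^{j/2}y|^2,\quad P_j:=2\langle B^{j/2}x,B^{j/2}y\rangle$$
are finite as long as the solution exists. Whenever all indices are in this range,
\begin{equation}\label{moments}
\dot N_j=2qR_j,\qquad\dot R_j=2qN_j+2P_{j+1},\qquad\dot P_j=-2R_{j+1}.
\end{equation}
Since $\dot\sigma=P_1/c$, we have
$$q=\kappa(\sigma)P_1,\quad\mbox{where }\kappa:=\frac{m'}{4m^{3/2}},\qquad\mbox{and}\qquad R_0=\frac{\sigma m(\sigma)+\mathcal M(\sigma)-\mathcal H}{m(\sigma)^{1/2}}.$$
Let $\sigma_*$ be the small solution of $\sigma m(\sigma)+\mathcal M(\sigma)=\mathcal H$. We set
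$$\kappa_*:=\kappa(\sigma_*),\qquad h:=\frac14\log\frac{m(\sigma)}{m(\sigma_*)},$$
so that $\dot h=q$. Because $m'(0)\ne0$, the quantities $|h|$, $|\sigma-\sigma_*|$ and $|R_0|$ are comparable, and so are $|q|$ and $|P_1|$.

Both $2\sinh2h$ and $R_0$ are $C^2$ functions of $\sigma$ which vanish at $\sigma_*$. Let $\gamma$ be the ratio of their derivatives at $\sigma_*$, so that $|\gamma|\leq C$. The two \emph{defects}
$$d:=q-\kappa_*P_1,\qquad\eta:=2\sinh2h-\gamma R_0$$
are then quadratic:
\begin{equation}\label{defects}
|d|\le C|h||q|,\qquad|\eta|\le Ch^2.
\end{equation}
The whole proof is a bootstrap argument on
$$X=X(T):=\int_0^T(h^2+q^2)\,d\tau.$$

\begin{prop}[A priori estimates]\label{priori}
If the solution exists for $\tau\in[0,T]$ and $X\le1$, then in $[0,T]$
\begin{equation}\label{Nj}
N_j\le C\E\quad(-2\le j\le2k),\qquad|h|+|q|+|\dot q|\le C\E.
\end{equation}
\end{prop}

\prf By (\ref{defects}), $d$ and $\eta$ are bounded by $C$ in $L^1(0,T)$.

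\step{High frequencies} Let
$$\Gamma:=\sum_{\substack{0<j<2k\\j\text{ odd}}}P_jP_{2k-j}+\sum_{\substack{0<j<2k\\j\text{ even}}}(R_jR_{2k-j}-N_jN_{2k-j}).$$
We differentiate by means of (\ref{moments}). The terms with $q$ cancel by symmetry and the others telescope, leaving $\dot\Gamma=-4P_1R_{2k}$. Hence
\begin{equation}\label{high}
\frac{d}{d\tau}\Big(N_{2k}+\frac{\kappa_*}2\Gamma\Big)=2dR_{2k}.
\end{equation}
By interpolation $|\Gamma|\le CN_0N_{2k}$, and $N_0\le CE_0$ is small. Gronwall's lemma gives $N_{2k}\le CN_{2k}(0)$.

\step{Low frequencies} Let $\widetilde N:=e^{-2h}|B^{-1}x|^2+e^{2h}|B^{-1}y|^2$. Its derivative is $-2P_{-1}\sinh2h$, hence
$$\frac{d}{d\tau}\Big(\widetilde N-\frac\gamma4P_{-1}^2\Big)=-\eta P_{-1}.$$
Since $P_{-1}^2\le CN_0\widetilde N$, Gronwall's lemma gives $\widetilde N\le C\E$.

The remaining bounds follow by interpolation and from $q=\kappa(\sigma)P_1$. \qed

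\subsubsection{Two almost conserved matrices}

Let $\mu_\tau(S)$ be the Gram matrix of $\Pi(S)x(\tau)$ and $\Pi(S)y(\tau)$. We define $\nu_\tau$ on $\R$, with no mass at $0$, by
$$\nu_\tau(S):=\tfrac12\mu_\tau(S),\qquad\nu_\tau(-S):=\tfrac12J_3\mu_\tau(S)J_3\qquad\forall S\subseteq(0,+\infty).$$
Then
$$d\nu_\tau=\Phi\,d\nu_0\,\Phi^T,\qquad\nu_\tau(\R)=\operatorname{diag}(|x|^2,|y|^2),\qquad\int_\R\lambda\,d\nu_\tau=\tfrac12P_1J_1.$$
For $z\in\C_+$ we set
$$V(z,\tau):=\int_\R\frac{d\nu_\tau(\lambda)}{\lambda-z},\qquad W(z,\tau):=\int_\R\frac{\lambda\,d\nu_\tau(\lambda)}{\lambda-z}=\nu_\tau(\R)+zV,$$
and $\widetilde V:=e^{-hJ_3}Ve^{-hJ_3}$. We differentiate under the integral sign, and we use that $M$ and $\widetilde M$ are affine in the spectral parameter. We obtain
$$\dot W=MW+WM^T+P_1J_3,\qquad\dot{\widetilde V}=\widetilde M\widetilde V+\widetilde V\widetilde M^T-R_0J_1.$$
Now $M+M^T=2qJ_3$ and $\widetilde M+\widetilde M^T=-2z\sinh(2h)J_1$. Therefore the matrices
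$$Q:=I+2\kappa_*W,\qquad\widetilde Q:=I+\gamma z\widetilde V$$
satisfy
\begin{equation}\label{lax}
\dot Q=MQ+QM^T-2dJ_3,\qquad\dot{\widetilde Q}=\widetilde M\widetilde Q+\widetilde Q\widetilde M^T+z\eta J_1.
\end{equation}
In integral form, these equations read
\begin{align}
Q&=\Phi(I+Z)\Phi^T,& Z&:=2\kappa_*W(z,0)-2\int_0^\tau d\,\Phi^{-1}J_3\Phi^{-T}\,ds,\label{Q}\\
\widetilde Q&=\Psi(I+\widetilde Z)\Psi^T,&\widetilde Z&:=\gamma z\widetilde V(z,0)+z\int_0^\tau\eta\,\Psi^{-1}J_1\Psi^{-T}\,ds.\label{Qt}
\end{align}
These identities extend to every $\lambda>0$ at which $V(\lambda,0)$ exists.

We apply Lemma~\ref{positive} to $Q$, and we set
$$g:=g_1+g_2=\frac{\tr Q}{2\sqrt{\det Q}}.$$
The positive harmonic function $\re g$ controls the amplification. More precisely, at real points
\begin{equation}\label{key}
|Z(\lambda,\tau)|\le1/10\quad\Longrightarrow\quad|\Phi(\lambda,\tau)|^2\le3\re g(\lambda,\tau).
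\end{equation}
Indeed (\ref{Q}) gives $\tr Q=|\Phi|^2(1+\theta_0)$ and $\det Q=(1+\theta_1)(1+\theta_2)$, with $|\theta_l|\le1/10$. This implies $|\re g|\ge|\Phi|^2/3$, and we know that $\re g\ge0$.

\subsubsection{Good and bad frequencies}

\begin{prop}[Main estimate]\label{mainest}
There exists $\delta_0\in(0,1]$ such that, if the solution exists for $\tau\in[0,T]$ and $X\le\delta_0$, then
\begin{equation}\label{boot}
X\le C\big(X^2+L\,\E^{7/8}\big).
\end{equation}
\end{prop}

\prf For $T\le1$ this follows from (\ref{Nj}), so let $T>1$. From (\ref{tr1}), (\ref{tr2}) and (\ref{S}) we have
\begin{equation}\label{split}
X\le C\int_1^{+\infty}S(\Phi(\lambda,T))\,d\lambda+C\int_0^1S(\Psi(\lambda,T))\,\frac{d\lambda}{\lambda^2}+C\E^2.
\end{equation}
We set $\beta_j:=\E\min\{2^{2j},2^{-2kj}\}$.

\step{Exceptional sets at a fixed time} We fix $c_0\in(0,1]$ with $2|\kappa_*|c_0\le1/40$, and we consider the open set
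$$U_\tau:=\Big\{\lambda>0:\sup_{0<s<\lambda}\big(|W(\lambda+is,\tau)|+\lambda|V(\lambda+is,\tau)|\big)>c_0\Big\}.$$
We claim that, for all $\tau\in[0,T]$ and $j\in\mathbb Z$,
\begin{equation}\label{U1}
|U_\tau\cap I_j|\le C2^j\beta_j,\qquad\int_{U_\tau\cap I_j}\re g(\lambda,\tau)\,d\lambda\le C2^j\beta_j,
\end{equation}
\begin{equation}\label{U2}
\int_{(1,+\infty)\setminus U_\tau}|W(\lambda,\tau)|^2d\lambda+\int_{(0,1)\setminus U_\tau}|V(\lambda,\tau)|^2d\lambda\le C\E.
\end{equation}

We split $\nu_\tau$ into a near part, its restriction to $[2^{j-1},2^{j+2}]$, and a far part. By (\ref{Nj}) the near part has mass at most $C\beta_j$. For $\re z=\lambda\in I_j$ the far part contributes at most $CN_0\le c_0/2$ to $|W|+\lambda|V|$, and at most $CN_{-1}$ to $|V|$. So (\ref{weak}) gives the first bound in (\ref{U1}). It also gives
$$\int_{I_j\setminus U_\tau}|V|^2d\lambda\le C2^{-j}\beta_j+C2^j\E^2,\qquad\int_{(1,+\infty)\setminus U_\tau}|W|^2d\lambda\le CN_1.$$
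Summing over $j<0$ we get (\ref{U2}).

Since $\E$ is small, $|U_\tau\cap I_j|\le2^j/10$ for all $j$. Hence every component $(\lambda_1,\lambda_1+s)$ of $U_\tau$ is contained in two consecutive intervals $I_j$, and $0<s<\lambda_1$. Since $\lambda_1\notin U_\tau$, at the point $z=\lambda_1+is$ we have $|Q-I|\le1/40$, hence $|g|\le2$. The Poisson kernel of this point is at least $(2\pi s)^{-1}$ on the component. As $\re g$ is positive and harmonic, its integral over the component is at most $4\pi s$. Summing over the components which meet $I_j$, we get the second bound in (\ref{U1}).

\step{Discretization in time} We choose $0=\tau_0<\dots<\tau_r=T$, with steps between $1/2$ and $1$, and we set
$$d_l:=\|d\|_{L^2(\tau_l,\tau_{l+1})}+\|\eta\|_{L^1(\tau_l,\tau_{l+1})}.$$
By (\ref{defects}) and the Sobolev embedding on each interval, $\sum_ld_l\le CX$.

Let $\Phi_l(\lambda):=\Phi(\lambda,\tau_l)$. On $[\tau_l,\tau_{l+1}]$ the propagator $G_l:=\Phi\,\Phi_l^{-1}$ is bounded. If $s:=\tau-\tau_l$, the matrix $e^{-\lambda sJ_2}G_l$ solves a linear equation with coefficient $qJ_3e^{2\lambda sJ_2}$. Since $q$ and $\dot q$ are bounded, an integration by parts gives $G_l=e^{\lambda sJ_2}+O((1+\lambda)^{-1})$. Hence the matrices
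$$e_l(\lambda):=\int_{\tau_l}^{\tau_{l+1}}d\,G_l^{-1}J_3G_l^{-T}\,d\tau=\int_{\tau_l}^{\tau_{l+1}}d\,J_3e^{2\lambda sJ_2}\,d\tau+O\Big(\frac{d_l}{1+\lambda}\Big)$$
are bounded by $Cd_l$ both in $L^\infty(0,+\infty)$ and, by Plancherel's theorem, in $L^2(0,+\infty)$. The function $Y_0:=\sum_l|e_l|$ therefore satisfies
\begin{equation}\label{Y0}
\|Y_0\|_{L^\infty}+\|Y_0\|_{L^2}\le CX.
\end{equation}
With this notation
\begin{equation}\label{Zl}
Z(\lambda,\tau_l)=2\kappa_*W(\lambda,0)-2\sum_{l'<l}\Phi_{l'}^{-1}e_{l'}\Phi_{l'}^{-T}.
\end{equation}

\step{The bad set} We set
$$f_l(\lambda):=\mathbf 1_{U_{\tau_l}}(\lambda)\re g(\lambda,\tau_l),\qquad Y:=\sum_{l<r}d_lf_l,\qquad\Bad:=U_0\cup U_T\cup\{Y>c_1\},$$
where $c_1>0$ is a small constant, chosen in the next step. We also include in $\Bad$ the null set where one of the vertical limits at the times $\tau_l$ does not exist. From (\ref{U1}),
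\begin{equation}\label{bad}
\int_{I_j}Y\,d\lambda\le C2^j\beta_j,\qquad|\Bad\cap I_j|\le C2^j\beta_j.
\end{equation}
The point is that these bounds do not depend on $T$.

\step{Contribution of good frequencies} Let $\lambda\notin\Bad$. We claim that $|Z(\lambda,\tau_l)|\le1/10$ for all $l\le r$. Assume that this holds for all $l'<l$. Since $\re g\le2$ outside $U_\tau$, from (\ref{key}) we get $|\Phi_{l'}|^2\le6+3f_{l'}$. Then (\ref{Zl}) gives
\begin{equation}\label{Zbound}
|Z(\lambda,\tau_l)|\le2|\kappa_*||W(\lambda,0)|+C(Y_0+Y)\le\frac1{40}+C(\delta_0+c_1).
\end{equation}
Here $C$ does not depend on $\delta_0$ and $c_1$. We choose them so that the last expression is at most $1/10$, and the claim follows by induction. Thus
\begin{equation}\label{six}
|\Phi_l(\lambda)|^2\le6+3f_l(\lambda)\quad\forall l\le r,\qquad\mbox{in particular}\quad|\Phi(\lambda,T)|^2\le6.
\end{equation}
At time $T$ we write $\Phi\Phi^T-I=2\kappa_*W-\Phi Z\Phi^T$. By (\ref{Zbound}) and (\ref{six}),
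$$|\Phi\Phi^T-I|\le C\big(|W(\lambda,T)|+|W(\lambda,0)|+Y_0+Y\big).$$
Moreover $\int_0^T|\eta||\Psi|^2d\tau\le C\sum_ld_l|\Phi_l|^2\le C(X+Y)$. In the same way (\ref{Qt}) gives
$$|\Psi\Psi^T-I|\le C\lambda\big(|V(\lambda,T)|+|V(\lambda,0)|+X+Y\big).$$
Outside $\Bad$ we have $Y^2\le c_1Y$. From (\ref{S}), (\ref{U2}), (\ref{Y0}) and (\ref{bad}) we conclude that
\begin{equation}\label{good}
\int_{(1,+\infty)\setminus\Bad}S(\Phi(\lambda,T))\,d\lambda+\int_{(0,1)\setminus\Bad}S(\Psi(\lambda,T))\,\frac{d\lambda}{\lambda^2}\le C(\E+X^2).
\end{equation}

\step{Contribution of bad frequencies} This is the only step where Definition~\ref{defn} is used. We fix $j$, and in this step $\Phi$, $a$, $b$ are evaluated at $(2^j\lambda,T)$. Let $w:=\Delta_0w_j\Delta_0$, where $\Delta_0:=\operatorname{diag}(c(0)^{1/2},c(0)^{-1/2})$. Since $\mu_0=\Delta_0\mu\Delta_0$ and $N_0(T)\le CE_0$, the function $\omega:=\tr(\Phi w\Phi^T)$ satisfies
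\begin{equation}\label{omega}
\int_1^2\omega\,d\lambda\le C.
\end{equation}
We introduce the analytic functions
$$s:=b/a,\qquad w_+:=w_{11}+w_{22},\qquad w_-:=w_{11}-w_{22}-2iw_{12},\qquad G:=w_++sw_-.$$
By Proposition~\ref{trace}, $|s|<1$ in $\overline{\C_+}$, so $|G|\leq C$ in the upper half of $\mathbb D$. On the real axis $|w_-|\le w_+$, because $w$ is nonnegative. Hence there $\re G\ge(1-|s|)w_+\ge0$, and
$$|a|^2|G|^2\le|a|^2w_+\big[(1+|s|^2)w_++2\re(sw_-)\big]=w_+\omega\le C\omega.$$

By Lemma~\ref{cartan}, $w_+\ge e^{-CL_j}$ on $[1,2]$ outside a set of measure $1/4$. By (\ref{six}) and (\ref{bad}), $|s|^2=1-|a|^{-2}\le1/2$ on $[1,2]$ outside a set of measure $1/4$. So Lemma~\ref{half} applies, and $\|\log|G|\|_{L^8(1,2)}\le CL_j$. Now
$$0\le S(\Phi)=\log|a|^2\le C+\log^+\omega+2\big|\log|G|\big|,$$
and $(\log^+\omega)^8\le C\omega$. By (\ref{omega}) we obtain $\|S(\Phi)\|_{L^8(1,2)}\le CL_j$.

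We return to the original variable. H\"older's inequality, (\ref{bad}) and (\ref{S}) give
$$\int_{\Bad\cap I_j}\big[S(\Phi(\lambda,T))+S(\Psi(\lambda,T))\big]d\lambda\le C2^jL_j\beta_j^{7/8}.$$
Hence the contribution of $\Bad$ to (\ref{split}) is at most
$$C\sum_{j\in\mathbb Z}2^{|j|}L_j\beta_j^{7/8}\le CL\,\E^{7/8}\Big(\sum_{j<0}2^{j/4}+\sum_{j\ge0}2^{(1-3k/4)j}\Big)\le CL\,\E^{7/8}.$$
Together with (\ref{good}), this proves (\ref{boot}). \qed

\subsubsection{Existence of global solutions}\label{sec:global}

Let $C$ be the constant in (\ref{boot}), and let $\delta_1:=\min\{\delta_0,(2C)^{-1}\}$. We require that $2C\ep_1<\delta_1$. Then $X(T)\le\delta_1$ implies $X(T)\le2CL\,\E^{7/8}<\delta_1$. Since $X$ is continuous and $X(0)=0$, this bound holds on the whole maximal interval, and so does (\ref{Nj}). By Theorem~\ref{B} the solution is global. This proves statement~(1).

\subsubsection{Scattering}

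Constants may now depend on the solution. We know that $h\in H^1(0,+\infty)$ and $d,\eta\in L^1(0,+\infty)$. In particular $\sigma\to\sigma_*$, and $N_0$, which is a function of $\sigma$, has a limit $N_*$. All limits below are as $\tau\to+\infty$, and convergence in measure is meant on compact subsets of $(0,+\infty)$. The issue is to exclude that energy concentrates on smaller and smaller sets of frequencies.

\step{Convergence in measure} We apply (\ref{tr1}) on $[\tau,T]$. With the notation of (\ref{compose}), we get $\hat b\to0$ and $e^{i\lambda(T-\tau)}\hat a\to1$ in measure, uniformly for $T\ge\tau$. Moreover $\log|a(\cdot,\tau)|$ is bounded in $L^1$. Hence (\ref{compose}) shows that $e^{i\lambda\tau}a$ and $e^{i\lambda\tau}b$ converge in measure to finite limits $a_\infty$ and $b_\infty$. The entries of $\Phi^T\Phi$ are functions of $|a|$, $|b|$ and $\bar ab$, so they also converge in measure.

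By Fatou's lemma, (\ref{tr3}) holds with $a_\infty$ in place of $a(\cdot,T)$. We multiply it by $|d(\tau)|$ and integrate in $\tau$. We find that $\int_0^{+\infty}|d||\Phi|^2d\tau$ is finite for almost every $\lambda$, so $Z(\lambda,\tau)$ converges almost everywhere. By (\ref{Q}), $\tr Q=\tr\big(\Phi^T\Phi(I+Z)\big)$ converges in measure. Since
$$\tr Q=2+2\kappa_*(N_0+z\tr V),\qquad\kappa_*\neq0,$$
also $\tr V(\lambda,\tau)$ converges in measure. By symmetry the same is true on $(-\infty,0)$.

By (\ref{Nj}), along some sequence of times $\tr\nu_\tau$ converges weakly to a measure $\nu_\infty$ of mass $N_*$, with no mass at $0$. Let $F$ be its Cauchy transform. The functions $(i+\tr V)^{-1}$ are bounded by $1$ in $\C_+$, so they are the Poisson integrals of their boundary values. Passing to the limit, we see that $F(\lambda)$ is the limit in measure of $\tr V(\lambda,\tau)$. Taking imaginary parts, the densities of $\tr\nu_\tau$ converge in measure to the density of the absolutely continuous part of $\nu_\infty$.

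\step{The measure $\nu_\infty$ is absolutely continuous} Fix $z\in\C_+$. By (\ref{lax}) the bounded functions $Q_\pm:=Q_{11}-Q_{22}\pm2iQ_{12}$ satisfy $\dot Q_\pm=\mp2izQ_\pm+O(|q|)$. Since $q\in L^2$ and $\im z\ne0$, they tend to $0$. As $4\det Q=(\tr Q)^2-Q_+Q_-$, along our sequence
\begin{equation}\label{detlim}
\det Q(z,\tau)\to\big(1+\kappa_*N_*+\kappa_*zF(z)\big)^2.
\end{equation}
From (\ref{lax}) we also have $\frac{d}{d\tau}\sqrt{\det Q}=2d\,(g_1-g_2)$. By Lemma~\ref{positive},
$$\big|\re\sqrt{\det Q(z,\tau)}\big|\le|\det Q(z,0)|^{1/2}+2\int_0^{+\infty}|d(\tau')|\re g(z,\tau')\,d\tau'.$$

Let $K\subset(0,+\infty)$ be a compact interval. We integrate this inequality over $z\in K+is$, with $0<s\le1$. The first term on the right is bounded, because $\mu$ has a $C^1$ density. Moreover $\int_K\re g(\lambda+is,\tau')\,d\lambda\le C\re g(i+is,\tau')\le C$. By (\ref{detlim}) and Fatou's lemma, $\re(zF)$ is bounded in $L^1(K+is)$, uniformly in $s$. So is the Poisson integral $\im F$, and therefore so is $F$.

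Let $\chi$ be real, smooth and supported in $K$. The Cauchy transform $F_\chi$ of $\chi\nu_\infty$ differs from $\chi(\re z)F(z)$ by a bounded function, and it is $O(1/|z|)$ at infinity. Hence $F_\chi(z)/(z+i)$ is in the Hardy space of exponent $1$. Thus $F_\chi(\cdot+is)$ converges locally in $L^1$ as $s\to0$, and $\chi\nu_\infty$ is absolutely continuous. Since $\nu_\infty$ is even, the claim follows.

\step{Conclusion} Let $\zeta:=x+iy$, let $d\mu_0=\varpi\,d\lambda$, and consider the row vector
$$\phi_\tau(\lambda):=e^{i\lambda\tau}\big(a+b,\ i(a-b)\big)\,\varpi(\lambda)^{1/2}.$$
It converges in measure to some $\phi$, and $|\phi_\tau|^2$ is the density of $\tr\mu_\tau$. The two previous steps give $\|\phi\|_{L^2}^2=N_*=\lim\|\phi_\tau\|_{L^2}^2$. Therefore $\phi_\tau\to\phi$ in $L^2$. By the spectral theorem, this means that $e^{i\tau B}\zeta(\tau)$ converges strongly.

By (\ref{Nj}) and interpolation it converges also in the norm $|B^{-1/2}\cdot|$. Hence $P_{-1}\to0$ by the Riemann--Lebesgue lemma. Finally let $c_*:=m(\sigma_*)^{1/2}$. Then
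$$\frac{d}{d\tau}(c_*t-\tau)=e^{-2h}-1=-\frac\gamma2R_0+O(h^2)=\frac\gamma4\dot P_{-1}+O(h^2),$$
so $c_*t-\tau$ has a finite limit. Therefore $e^{ic_*tB}\big(c_*Bu(t)+iu'(t)\big)$ converges strongly, and by (\ref{Nj}) its limit lies in $D(B^{-1})$. This is statement~(2). \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rough}}\label{sec:ext}

We may assume that the data are nonzero, and that their supports and the obstacle lie in $\{|x|<\rho\}$. Constants now depend on $\Omega$, $\rho$ and $m$.

Functions $f\in H^1_0(\Omega)$ vanish on a fixed ball inside the obstacle. Hence Poincar\'e's inequality gives $\|f\|_{L^2(|x|<\rho)}\le C|Bf|$. By duality $u_1\in D(B^{-1})$, and
\begin{equation}\label{poinc}
|u_0|^2+|B^{-1}u_1|^2\le CE_0.
\end{equation}
Let $\Res(z):=(A-z^2)^{-1}$ for $z\in\C_+$. Smoothness of the obstacle enters only through the following result.

\begin{thmbibl}[{Burq \cite[Th\'eor\`eme~2]{Burq}}]\label{C}
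Let $n\geq2$, and let $\Omega$ be a connected exterior domain with $C^\infty$ boundary. For every $\chi\in C_0^\infty(\R^n)$ and every $\lambda_1>0$ there exists $C$ such that $\|\chi\Res(\lambda+i0)\chi\|\le Ce^{C\lambda}$ for all $\lambda\ge\lambda_1$.
\end{thmbibl}

\subsubsection{The spectral density}\label{sec:density}

\begin{prop}\label{density}
Let $\Omega$ be any exterior domain. There exist a function $\D\not\equiv0$, independent of the data, and a matrix function $\mathcal W$, both analytic in $\Sigma$, with the following properties.
\begin{itemize}
\item They satisfy (\ref{growth}), with $C_0$ independent of the data.
\item On $(0,+\infty)$ we have $\D\ge0$, and $\mathcal W$ is real symmetric and nonnegative.
\item Outside the zeros of $\D$ we have $d\mu=E_0\,\D^{-1}\mathcal W\,d\lambda$.
\end{itemize}
If the data are not both zero in the unbounded component of $\Omega$, then $\tr\mathcal W\not\equiv0$. If $\Omega$ is connected, then $\mu$ is absolutely continuous with analytic density on $(0,+\infty)$.
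\end{prop}

\prf Let $\mathcal O:=\{|x|<\rho+1\}$, $H_1:=L^2(\Omega\cap\mathcal O)$ and $\Theta(z):=1+|z|^2+|\log|z||$.

\step{The free resolvent} We recall two standard facts (see \cite{DZ}, and \cite{Burq} for even $n$). The resolvent $\Res_0(z)$ of $\R^n$, as a map from $L^2(\mathcal O)$ to $H^2(\mathcal O)$, extends analytically to $\Sigma$, and its norm is at most $C\Theta(z)$ for $\im z\ge0$. For $\im z<0$, the difference $\Res_0(z)-\Res_0(-z)$ has kernel
$$c_nz^{n-2}\int_{S^{n-1}}e^{izx\cdot\xi}e^{-izx'\cdot\xi}\,d\xi.$$
We replace $e^{-izx'\cdot\xi}$ by its Taylor polynomial of degree $\lceil C(1+|z|)\rceil$, with $C$ large. The error is a uniformly bounded operator. Thus for every $z\in\Sigma$, $\Res_0(z)$ is the sum of two operators:
\begin{equation}\label{decomp}
\mbox{one of norm}\le C\Theta,\qquad\mbox{one of rank}\le C(1+|z|)^n\mbox{ and norm}\le e^{C(1+|z|)}.
\end{equation}

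\step{A parametrix} Let $\chi_0,\chi_1,\chi_2\in C_0^\infty(\mathcal O)$ be equal to $1$ for $|x|\le\rho$, with $\chi_{l+1}=1$ on the support of $\chi_l$. For $z_0\in\C_+$ we set
\begin{align*}
\mathcal P(z)&:=(1-\chi_0)\Res_0(z)(1-\chi_1)+\chi_2\Res(z_0)\chi_1,\\
K(z)&:=[\Delta,\chi_0]\Res_0(z)(1-\chi_1)+\big((z_0^2-z^2)\chi_2-[\Delta,\chi_2]\big)\Res(z_0)\chi_1.
\end{align*}
Then $(A-z^2)\mathcal P=I+K$ in $\C_+$. We regard $K(z)$ as an operator on $H_1$, and we fix $z_0$ so high on the imaginary axis that $\|K(z_0)\|\le1/2$. On $H_1$ we have $\Res=\mathcal P(I+K)^{-1}$, at all points of $\C_+$ where the inverse exists.

By interior elliptic regularity, $K(z)$ is an analytic family of operators from $H_1$ to $H^1_0(\mathcal O)$, and it has a decomposition as in (\ref{decomp}). The singular values of the embedding of $H^1_0(\mathcal O)$ in $L^2(\mathcal O)$ are $O(l^{-1/n})$. So there is $r\le C(1+|z|)^n$ such that the singular values of $K$ on $H_1$ satisfy $s_{r+l}\le C\Theta l^{-1/n}$, while $s_1\le C\Theta+e^{C(1+|z|)}$. It follows that
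$$\prod_l(1+s_l^{n+1})\le\exp(C\Theta^{n+1}).$$

Let $\D_0:=\det\big(I-(-K)^{n+1}\big)$, so that $\D_0(z_0)\ne0$. Both $\D_0$ and the operator $\D_0\big(I-(-K)^{n+1}\big)^{-1}$ are analytic in $\Sigma$, and they are bounded by the product above (see \cite[Chapters~II, IV, V]{GK}). Since $I-(-K)^{n+1}=(I+K)\sum_{l=0}^n(-K)^l$, the functions
$$r_{jl}(z):=\langle\Res(z)u_j,u_l\rangle,\qquad j,l\in\{0,1\},$$
extend meromorphically to $\Sigma$. Moreover $\D_0r_{jl}$ is analytic, and by (\ref{poinc}) it is bounded by $E_0\exp(C\Theta^{n+1})$.

\step{The density} We set
$$\D:=\D_0\D_0^*,\qquad\mathcal W_{jl}:=\frac{z^{3-j-l}}{\pi iE_0}\,\D\,(r_{jl}-r_{jl}^*).$$
The first property follows from $\Theta^{n+1}\le C(|z|^{2n+2}+|z|^{-1/4})$. The third one is Stone's formula, and the second one follows from it by continuity.

By Rellich's theorem and analyticity, every eigenfunction of $A$ vanishes in the unbounded component of $\Omega$. If $\tr\mathcal W\equiv0$, then $\mu$ is concentrated on a countable set. The data are then sums of eigenfunctions, so they vanish in that component. If $\Omega$ is connected, $A$ has no eigenvalues. Then $s\,r_{jl}(\lambda+is)\to0$ as $s\to0^+$ for all $\lambda>0$, so $r_{jl}$ has no positive pole. \qed

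\subsubsection{Conclusion}

Let $k:=2n+3$. We first observe that
\begin{equation}\label{type}
\begin{gathered}
\mbox{if $\tr\mathcal W(\lambda_0)\ge e^{-\ell}$ for some $\lambda_0\in[\Lambda^{-1},\Lambda]$, with $\ell,\Lambda\geq1$,}\\
\mbox{then the data are of type $(L,k)$, with $L=C\Lambda^{1/2}(\ell+\Lambda^{2n+2})$.}
\end{gathered}
\end{equation}
Indeed let $w_j(z):=\exp\big(-C(2^{-j/2}+2^{kj})\big)\mathcal W(2^jz)$, with $C$ large. The first and third conditions of Definition~\ref{defn} follow from (\ref{growth}) for $\mathcal W$ and for $\D$, respectively. The second one follows from Lemma~\ref{slit} applied to $\tr\mathcal W$.

\step{Proof of Theorem \ref{thm:rough}} Since $\tr\mathcal W\not\equiv0$, the data are of type $(L,k)$ for some $L$. The data $(\ep u_0,\ep u_1)$ are of the same type, and for them $\E=O(\ep^2)$. Hence Theorem~\ref{thm:abs} applies when $\ep$ is small. If $\Omega$ is connected, its second statement applies by Proposition~\ref{density}. \qed

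\step{Proof of Theorem \ref{thm:main}} Here we have to estimate $L$. Let $r:=4n+5$. By (\ref{poinc}) and Chebyshev's inequality, there is a constant $\lambda_1\in(0,1/2]$ such that $\tr\mu((0,\lambda_1))\le E_0/4$. Let
$$\Lambda:=\lambda_1^{-1}(E_r/E_0)^{1/(2r)}.$$
Then also $\tr\mu((\Lambda,+\infty))\le E_0/4$, and therefore
$$\int_{\lambda_1}^\Lambda\frac{\tr\mathcal W}{\D}\,d\lambda\ge\frac12.$$
By Theorem~\ref{C} and (\ref{poinc}), the integrand is at most $e^{C\Lambda}$. Hence it is at least $(4\Lambda)^{-1}$ on a subset of $[\lambda_1,\Lambda]$ of measure at least $e^{-C\Lambda}/4$.

Now we apply Lemma~\ref{slit} to the fixed function $\D$. It shows that $\D\ge\exp(-Ct\Lambda^{2n+3})$ on $[\lambda_1,\Lambda]$, outside a set of measure $C\Lambda e^{-t/C}$. Taking as $t$ a large multiple of $\Lambda$, we find $\lambda_0\in[\lambda_1,\Lambda]$ such that
$$\tr\mathcal W(\lambda_0)\ge\exp(-C\Lambda^{2n+4}).$$
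By (\ref{type}), the data are of type $(L,k)$ with $L=C\Lambda^{2n+5}$.

On the other hand, (\ref{poinc}) and interpolation give
$$\E\le CE_k\le CE_0^{1-k/r}E_r^{k/r}\le C\Lambda^{-4(n+1)}E_r.$$
Since $7(n+1)/2\ge2n+5$, we conclude that $L\,\E^{7/8}\le CE_r^{7/8}$. Thus (\ref{hp:small}) holds if $\ep_0$ is small, and both statements of Theorem~\ref{thm:abs} apply. Finally, (\ref{th:bound}) follows from identity (\ref{high}) with $r$ in place of $k$, because $d$ is bounded in $L^1(0,+\infty)$. \qed

\end{document}
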